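\documentclass[12pt]{amsart}
\usepackage{amssymb,amsmath,amsthm}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}

\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Heis}{\mathbb{H}}
\newcommand{\eps}{\epsilon}
\newcommand{\p}{\partial}
\newcommand{\wh}{\widehat}
\newcommand{\st}{\mathrm{st}}
\newcommand{\Id}{\mathrm{Id}}
\DeclareMathOperator{\Int}{Int}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}

\begin{document}

\title{Contact convexity via a periodic plug}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass{Primary: 57R17; Secondary: 37C10}

\begin{abstract}
We give a short proof of the Honda--Huang theorem on the $C^0$-approximation of hypersurfaces in contact manifolds by Weinstein convex ones. All the plugs are obtained by rescaling one periodic model, and there is no induction on the dimension.
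\end{abstract}
\maketitle

\section{Introduction}

A hypersurface in a contact manifold is \emph{convex} when some contact vector field is everywhere transverse to it. We give a new proof of the following result.

\begin{theorem}[Honda and Huang, \cite{HH}]\label{thm:HH}
Let $\Sigma$ be a closed co-oriented hypersurface in a manifold $M$ with a co-orientable contact structure $\xi$. Then an arbitrarily $C^0$-small isotopy takes $\Sigma$ to a convex hypersurface. The latter can be chosen Weinstein convex, with a Morse--Smale characteristic foliation.
\end{theorem}

The terms in the last sentence are recalled in Section~\ref{sec:convexity}. When $\dim M=3$, Giroux \cite{Gi91} obtained convexity by a $C^\infty$-small isotopy. In higher dimensions even a $C^2$-small isotopy need not suffice, as Chaidez \cite{Ch} has shown.

We know of two earlier proofs: the original one, whose current version is by Breen, Christian, Honda and Huang \cite{HH}, and its simplification by Eliashberg and Pancholi \cite{EP}. Both destroy the recurrence of the characteristic foliation by inserting plugs in the manner of Wilson \cite{Wi}, and so do we. The difficulty is to build a plug which stops almost all the trajectories entering a flow box and hardly displaces the others. The plugs of \cite{HH,EP} drag the surviving trajectories along the characteristic foliation of the boundary of a transverse ball, so this foliation must first be made short. That leads to an induction on the dimension, carried out for a stronger statement about families of hypersurfaces.

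We avoid the boundary altogether. Over one closed contact manifold, the Heisenberg nilmanifold, we build a plug which stops \emph{every} trajectory, with no attention to its size. The lift of this plug to the standard contact space is periodic, so its displacement and its height are bounded. A contact dilation then makes both as small as we like. Thus there are no families of plugs, and no counterparts of the quasi-plugs, Weinstein cylinders, almost standard spheres and height reduction of \cite{EP}.

We assume only textbook facts: Sard's theorem and parametric transversality, the stable manifold and isotopy extension theorems, Gray's method, and Darboux charts, including those adapted to an isotropic submanifold. The origins of the other ingredients are indicated where they appear, and in Section~\ref{sec:plan}. The results of \cite{HH} on families and bypasses are not considered here.

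\section{Dynamics of vector fields}\label{sec:dynamics}

This section and the next one reduce Theorem~\ref{thm:HH} to the construction of a plug. The statements are essentially known, compare \cite{HH} and \cite[Sections 2 and 3]{EP}, but we include their proofs.

\subsection{Lyapunov functions}
We write $X^t$ for the flow of a vector field $X$. A \emph{broken trajectory} is a compact path made of one or finitely many non-constant arcs of trajectories, all run forward, where each arc but the last converges to a zero from which the next arc emanates. A \emph{cycle} is a broken trajectory from a zero to itself. A vector field on a closed manifold, or on a product $Y\times[0,1]$, is called \emph{acyclic} if
\begin{itemize}
\item[(A1)] it has finitely many zeros, and they are hyperbolic;
\item[(A2)] in each time direction, every trajectory converges to a zero or reaches $Y\times\{0,1\}$;
\item[(A3)] it has no cycles.
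\end{itemize}
Multiplication by a positive function does not affect these conditions.

A \emph{Lyapunov function} for $X$ is a Morse function $\phi$ with $X\phi\geq c(|X|^2+|d\phi|^2)$ for some $c>0$. On a closed manifold, a field which satisfies (A1) and has a Lyapunov function is clearly acyclic. The converse goes back to Smale \cite{Sm}. Before proving it we fix some notation.

Near a hyperbolic zero, straighten the stable and unstable manifolds and use Euclidean norms adapted to the linearization. This gives coordinates $(s,u)$ in which $\{u=0\}$ is the local stable manifold, $X|u|^2\geq0$, and $|u|^2-|s|^2$ is a Lyapunov function. Hence, if $X$ satisfies (A1) on a closed manifold $\Sigma$, we can choose $\phi_0:\Sigma\to\R$ which is Lyapunov near the zeros. The set
\begin{equation}\label{eq:C}
C:=\{X\neq0,\ X\phi_0\leq0\}
\end{equation}
is then compact. Throughout the paper $\chi$ is a smooth non-increasing function equal to $1$ on $[0,\frac12]$ and to $0$ on $[1,\infty)$.

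\begin{lemma}\label{lm:Lyapunov}
Let $X$ be an acyclic field on a closed manifold $\Sigma$. Number its zeros $o_1,\dots,o_r$, as \textup{(A3)} allows, so that a non-constant trajectory from $o_i$ to $o_j$ exists only if $i<j$. Then $X$ has a Lyapunov function with $\phi(o_1)<\dots<\phi(o_r)$.
\end{lemma}

\begin{proof}
For $k=0,\dots,r$ we construct $\psi_k:\Sigma\to[0,1]$ with $X\psi_k\geq0$, equal to $0$ near $o_1,\dots,o_k$ and to $1$ near the other zeros. Start with $\psi_0=1$ and suppose that $\psi=\psi_{k-1}$ is given. Scale the coordinates $(s,u)$ at $o_k$ so that the chart contains $\{|s|,|u|\leq1\}$ and $\psi=1$ there. For $0<\delta<1$ the function $b=\chi(|s|)\chi(|u|/\delta)$ satisfies $Xb\leq0$ outside
$$E=\{\tfrac12\leq|s|\leq1,\ |u|\leq\delta\}.$$
Every point of the compact set $E\cap\{u=0\}$ comes from a zero $o_i$ with $i<k$. So for some large $T$ the function $\psi\circ X^{-T}$ vanishes near this set, and hence on $E$ if $\delta$ is small. For small $\eta>0$ it follows that
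$$\theta=\int_0^T\psi\circ X^{-t}\,dt-\eta b\quad\text{satisfies}\quad X\theta=\psi-\psi\circ X^{-T}-\eta Xb\geq0 .$$
Near $o_i$ the value of $\theta$ is $0$, $T-\eta$ or $T$, according as $i<k$, $i=k$ or $i>k$. Composing $\theta$ with a suitable non-decreasing function gives $\psi_k$.

The sum $\Psi=\sum\psi_k$ equals $i$ near $o_i$. The difference $\Psi\circ X^T-\Psi\circ X^{-T}$ is non-negative, non-decreasing in $T$, and eventually positive at each point where $X\neq0$. Choose $T$ so that it is positive on $C$. Then $\phi=\int_{-T}^T\Psi\circ X^t\,dt+\eta\phi_0$ has the required properties for small $\eta>0$.
\end{proof}

\subsection{Blocking collections}
A \emph{flow box} is a chart $U\times(-2,2)$, with $U$ open in a Euclidean space, in which $X$ is a positive multiple of $\p_y$. Here $y$ is the last coordinate.

\begin{lemma}\label{lm:blocking}
Let $X$ satisfy \textup{(A1)} on a closed manifold $\Sigma$. Suppose that for each point $a$ with $X(a)\ne0$ we are given a flow box $U_a\times(-2,2)$ with $a\in U_a\times0$. Then there exist
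\begin{itemize}
\item finitely many disjoint sets $Q_j=D_j\times I_j$, each the product of a closed ball and a closed interval in one of the given flow boxes,
\item closed balls $K_j\subset\Int D_j$, and a function $\phi:\Sigma\to\R$,
\end{itemize}
such that $X\phi>0$ outside the zeros and the set $O=\bigcup\Int(K_j\times I_j)$.
\end{lemma}

\begin{proof}
Cover the set $C$ of \eqref{eq:C} by finitely many sets $B_a\times(-1,1)$ with $B_a\subset U_a$ compact. We treat these sets in turn, choosing finitely many transverse discs for each. If $w\in B_a$, the segment $w\times[-1,1]$ meets the discs already chosen in a finite set. So there are a closed ball $D_w\subset U_a$ centered at $w$ and an open interval $J_w\subset(-1,1)$ such that $D_w\times J_w$ misses these discs. Let $K_w$ be the concentric ball of half the radius. Cover $B_a$ by finitely many $\Int K_w$, and add the corresponding discs $D_w\times y_w$ with distinct $y_w\in J_w$.

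At the end we have disjoint discs $D_j\times y_j$ such that the sets $\Int K_j\times(-1,1)$ cover $C$. Thicken the discs to disjoint sets $D_j\times I_j$ with $I_j\subset(-1,1)$. Choose a function $b_j(w)\geq0$ which is positive exactly on $\Int K_j$. Choose $s_j(y)$ with compact support in $(-2,2)$ such that $s_j'\geq0$ outside $\Int I_j$ and $s_j'>0$ on $[-1,1]\setminus\Int I_j$. Then $X(\sum b_js_j)$ is non-negative outside $O$ and positive on the compact set $C\setminus O$. Take $\phi=\phi_0+c\sum b_js_j$ with $c$ large.
\end{proof}

\subsection{Plugs}
A \emph{plug} over a manifold $Y$ is an acyclic vector field on $Y\times[0,1]$ which equals $\p_y$ outside a compact subset of $\Int Y\times(0,1)$. A \emph{crossing} is a broken trajectory from a point $(w,0)$ to a point $(w',1)$. We say that it \emph{starts} at $w$, \emph{ends} at $w'$, and has \emph{displacement} $\dist(w,w')$. Given $K\subset Y$ and $\sigma>0$, a plug is a \emph{$(K,\sigma)$-plug} if no crossing starts in $K$ and all crossings have displacement less than $\sigma$. This is a variant of the $\sigma$-plugs of \cite{EP}. We count broken crossings in order to rule out cycles.

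\begin{lemma}\label{lm:insertion}
In the setting of Lemma~\ref{lm:blocking} there is $\sigma>0$ with the following property. If a field $X'$ equals $X$ outside $\bigcup Q_j$, and on each $Q_j\cong D_j\times[0,1]$ is a positive multiple of a $(K_j,\sigma)$-plug, then $X'$ is acyclic.
\end{lemma}

\begin{proof}
We have $\phi(w,1)>\phi(w,0)$ for all $w$ in the compact set $D_j\setminus\Int K_j$. Hence there are $\sigma,\eta>0$ such that $\phi$ gains at least $\eta$ between the endpoints of any crossing of a $(K_j,\sigma)$-plug in $Q_j$. Outside the $Q_j$ it strictly increases along non-constant trajectories. A cycle of $X'$ would therefore lie in a single $Q_j$, which is impossible.

Since $\phi$ is bounded, a half-trajectory of $X'$ contains only finitely many crossings. So it eventually stays in one $Q_j$, or outside all of them. In the first case it converges to a zero, because plugs are acyclic. In the second case its limit set is a connected invariant subset of $\Sigma\setminus\bigcup\Int Q_j$ on which $\phi$ is constant, and hence is a single zero.
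\end{proof}

\section{Contact convexity}\label{sec:convexity}

\subsection{Characteristic foliation}
Let $\dim M=2n+1\geq3$, $\xi=\ker\alpha$ and $\beta=\alpha|_\Sigma$. Given a volume form $\rho$ on $\Sigma$, define the \emph{characteristic field} $X$ and a function $g$ by
$$\iota_X\rho=n\,\beta\wedge(d\beta)^{n-1},\qquad(d\beta)^n=g\rho .$$
Multiplying $\beta$ or $\rho$ by a positive function multiplies $X$ by a positive function. Where $g\neq0$ we have $X=gZ$, with $Z$ the Liouville field defined by $\iota_Zd\beta=\beta$. This gives
\begin{equation}\label{eq:char}
\beta(X)=0,\qquad\iota_Xd\beta=g\beta .
\end{equation}
These identities are polynomial in the values of $\beta$ and $d\beta$ at a point, so they also hold where $g=0$.

Where $\beta\neq0$, the field $X$ spans the line $\ker(d\beta|_{\ker\beta})$. Where $\beta=0$ we have $T\Sigma=\xi$, and so $g\neq0$. A zero of $X$ is called \emph{positive} or \emph{negative} according to the sign of $g$. Since $L_Zd\beta=d\beta$, the linearization of $X$ at a zero has the form
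\begin{equation}\label{eq:linear}
g\cdot(\tfrac12\Id+S),\qquad S\in\mathfrak{sp}(T\Sigma,d\beta).
\end{equation}

\begin{lemma}\label{lm:normal}
Let $Y\subset\Sigma$ be a hypersurface transverse to $X$. Then $\alpha_Y=\alpha|_Y$ is a contact form. Near any compact subset of $Y$ one can identify $(M,\xi)$ with $(Y\times\R^2,\ker(\alpha_Y+x\,dy))$ in such a way that $Y=\{x=y=0\}$, $\Sigma=\{x=0\}$ and $X=\p_y$.
\end{lemma}

\begin{proof}
The first claim holds because $\iota_X\rho$ is a volume form on $Y$. Use the flow of $X$ to define the coordinate $y$ on $\Sigma$. By \eqref{eq:char} we can rescale $\alpha$ so that $\beta=\alpha_Y$. Choose a tubular neighborhood of $\Sigma$ whose normal coordinate $x$ has $\p_x\in\xi$ along $\Sigma$, and fix the sign of $x$ so that $\alpha$ and $\alpha'=\alpha_Y+x\,dy$ define the same orientation. At the points of $\Sigma$ these two forms agree, and $d\alpha-d\alpha'$ is divisible by $dx$. So for $\alpha_t=(1-t)\alpha+t\alpha'$ the form $\alpha_t\wedge(d\alpha_t)^n$ is affine in $t$ along $\Sigma$, and all the $\alpha_t$ are contact nearby. Gray's method gives an isotopy which fixes $\Sigma$ pointwise and takes $\ker\alpha$ to $\ker\alpha'$.
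\end{proof}

\subsection{General position}
An acyclic field is \emph{Morse--Smale} if all its stable and unstable manifolds meet transversely.

\begin{lemma}\label{lm:generic}
\textup{(a)} A $C^\infty$-small isotopy of $\Sigma$ makes $X$ satisfy \textup{(A1)}.

\textup{(b)} If $X$ is acyclic, a $C^\infty$-small isotopy makes it acyclic and Morse--Smale.
\end{lemma}

\begin{proof}
(a) Pushing $\Sigma$ along the Reeb flow for a small time $G:\Sigma\to\R$ replaces $\beta$ by $\beta+dG$. By parametric transversality we can thus make $\beta$ transverse to the zero section. Next take $G$ equal, near each zero, to a small multiple of a suitable quadratic form. This replaces $S$ in \eqref{eq:linear} by $(1+\tau)S$ and creates no new zeros. For all small $\tau\neq0$ the zeros are hyperbolic.

(b) Take $\phi$ from Lemma~\ref{lm:Lyapunov}. It remains a Lyapunov function under small perturbations supported away from the zeros. For $k=2,\dots,r$ in turn, apply Lemma~\ref{lm:normal} to a level set $Y$ of $\phi$ between $o_{k-1}$ and $o_k$. Replace $\Sigma$ near $Y$ by the graph $x=-\kappa(y)H$, where $\kappa$ is a bump function of integral $1$ with small support and $H:Y\to\R$ is small. The characteristic line of $\alpha_Y-\kappa H\,dy$ is spanned by $\p_y+\kappa X_H$, where $X_H$ is the contact field on $Y$ with Hamiltonian $H$. So the holonomy across the collar is $X_H^1$.

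Let $H$ range over a finite-dimensional space for which the fields $X_H$ span every tangent space of $Y$. For almost all small $H$, the map $X_H^1$ makes the traces on $Y$ of the unstable manifolds of $o_1,\dots,o_{k-1}$ transverse to the trace of the stable manifold of $o_k$. Trajectories joining $o_1,\dots,o_{k-1}$ lie below the collar, so the earlier steps are not disturbed.
\end{proof}

\subsection{Weinstein convexity}
As in \cite{EP}, we call $\Sigma$ \emph{Weinstein convex} if $X$ has a Lyapunov function which is negative at the positive zeros and positive at the negative zeros.

\begin{lemma}\label{lm:convex}
If $X$ is acyclic and Morse--Smale, then $\Sigma$ is Weinstein convex and convex.
\end{lemma}

\begin{proof}
The spectrum of $S$ in \eqref{eq:linear} is symmetric about $0$. Hence the stable manifold of a positive zero and the unstable manifold of a negative zero have dimension at most $n$. As they are transverse, they cannot share a trajectory. We may therefore list the positive zeros first in Lemma~\ref{lm:Lyapunov}. After adding a constant we get a Lyapunov function with $g\phi<0$ at all zeros, which is Weinstein convexity.

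The contact field $\Upsilon$ with Hamiltonian $F:M\to\R$ satisfies $\alpha(\Upsilon)=F$ and $\iota_\Upsilon d\alpha\equiv-dF$ modulo $\alpha$. Therefore
$$\iota_\Upsilon\big(\alpha\wedge(d\alpha)^n\big)\big|_\Sigma=Fg\rho-dF\wedge\iota_X\rho=(Fg-XF)\rho,$$
and $\Upsilon$ is transverse to $\Sigma$ as soon as $Fg-XF>0$. Following Salamon (see \cite[Section 3.3]{EP}), take $F|_\Sigma=-\phi\, e^{c\phi^2/2}$. Then
$$Fg-XF=e^{c\phi^2/2}\big(X\phi-g\phi+c\,\phi^2X\phi\big).$$
The function $\phi^2X\phi$ is non-negative, and $X\phi-g\phi$ is positive wherever it vanishes. So the right-hand side is positive for large $c$.
\end{proof}

By Lemmas~\ref{lm:generic}(b) and~\ref{lm:convex}, it remains to prove the following.

\begin{theorem}\label{thm:acyclic}
Under the assumptions of Theorem~\ref{thm:HH}, an arbitrarily $C^0$-small isotopy of $\Sigma$ makes its characteristic field acyclic.
\end{theorem}

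\section{Construction of plugs}

\subsection{Main proposition}
From now on $m=n-1$. Given a $(2m+1)$-dimensional manifold $Y$ with a contact form $\alpha$, we equip
$$\wh Y=Y\times\R_x\times[0,1]_y$$
with the contact form $\alpha+x\,dy$. On the hypersurface $\{x=0\}=Y\times[0,1]$ we use the volume form $n\,dy\wedge\alpha\wedge(d\alpha)^{m}$, for which the characteristic field is $\p_y$.

A \emph{contact plug} over $Y$ is a diffeotopy $f_s$ of $\wh Y$, $s\in[0,1]$, with $f_0=\Id$ and with compact support in $\Int\wh Y$, such that the characteristic field of $f_1^*(\alpha+x\,dy)|_{\{x=0\}}$ is a plug. Its \emph{base} is the projection of the support to $Y$, and its \emph{height} is the maximum of $|x|$ on the support. We shall use three operations on contact plugs.

\smallskip\noindent\emph{Transport.} An open embedding $e:Y\to Y'$ with $e^*\alpha'=\mu\alpha$ extends to the contact embedding $(w,x,y)\mapsto(e(w),\mu(w)x,y)$. This carries a contact plug over $Y$, together with its crossings, to one over $Y'$.

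\smallskip\noindent\emph{Stacking.} Affine changes of $(x,y)$ which preserve $x\,dy$ allow us to place several contact plugs over consecutive subintervals of $[0,1]$. Trajectories pass the separating levels only upward. So the result is a contact plug, and its crossings are the concatenations of crossings of the layers.

\smallskip\noindent\emph{Reflection.} The involution $(w,x,y)\mapsto(w,-x,1-y)$ preserves $\alpha+x\,dy$. Conjugation by it reflects the trajectories and reverses their direction. A crossing from $w$ to $w'$ becomes a crossing from $w'$ to $w$.

\smallskip
Denote by $\Heis$ the standard contact space $\C^m\times\R$, with coordinates $(\zeta,z)$, $\zeta=q+ip$, and with the form
$$\alpha_\st=dz+\sum_{j=1}^m(q_j\,dp_j-p_j\,dq_j).$$

\begin{prop}\label{prop:main}
Let $D\subset\Heis$ be a closed ball and $K\subset\Int D$ a compact set. For every $\sigma>0$ there is a contact $(K,\sigma)$-plug over $D$ of height less than $\sigma$.
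\end{prop}

Since $D$ is compact, it does not matter which Riemannian metric on $\Heis$ is used to measure displacement.

\subsection{Plan of the proof of Proposition~\ref{prop:main}}\label{sec:plan}
In Section~\ref{sec:isotropic} we write down a contact plug of small displacement, no crossing of which ends near a given Legendrian disc. It is the cotangent lift of an elementary smooth plug. Such lifts are a standard tool for Weinstein structures, see \cite{CE}. Exact deformations of a Liouville form were also used to trap backward trajectories by Breen and Christian \cite{BC}.

In Section~\ref{sec:nil} a theta function provides a gradient contact vector field on a compact quotient $N$ of $\Heis$. Its flow compresses each of two halves of $N$ towards a union of isotropic cells, and this yields a contact plug over $N$ with no crossings. The vector field is an elementary instance of Giroux's construction \cite{Gi02} of open books from approximately holomorphic sections. See Courte and Massot \cite{CM} for the passage from open books to such flows. Open books already served to build plugs in the early versions of \cite{HH}. We use none of these general results.

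In Section~\ref{sec:end} we lift the plug to $\Heis$, discard its distant pieces and dilate. Dilations also appear in \cite[Section 5]{EP}, where they reduce the height of a plug whose displacement is already under control.

\section{Plugs along isotropic submanifolds}\label{sec:isotropic}

\subsection{A smooth model}

\begin{lemma}\label{lm:smooth}
For every $\sigma>0$ there is a plug $V$ over $(-3,3)^m$, with coordinates $(q,y)$, such that
\begin{itemize}
\item[(i)] $q$ changes by less than $\sigma$ along every broken trajectory;
\item[(ii)] $dy(V)<0$ on $[-2,2]^m\times\{\frac12\}$.
\end{itemize}
\end{lemma}

\begin{proof}
Choose functions $a,b\geq0$ with compact support in $(-3,3)^m\times(0,1)$ such that $a=1$ on $[-2,2]^m\times\{\frac12\}$ and $b=1$ on the support of $a$. Fix $\ell>\sqrt m/\sigma$. Let $c\in(0,1)$ be a common regular value of the finitely many functions $a(q,\cdot)$ with $q\in\ell^{-1}\Z^m$. Put
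$$V=\Big(1-\frac ac\Big)\p_y+b\sum_{j=1}^m\sin(\pi\ell q_j)\,\p_{q_j}.$$
Property (ii) is clear. The zeros of $V$ are the points where $a=c$ and $q\in\ell^{-1}\Z^m$. The linearization there is triangular, with diagonal entries $\pm\pi\ell$ and $-\p_ya/c\neq0$. This gives (A1).

Each function $\cos(\pi\ell q_j)$ is non-increasing along a broken trajectory. So $q_j$ is monotone and stays between two consecutive multiples of $1/\ell$, which gives (i). It also shows that a cycle would lie in a line $q=\mathrm{const}$, and a vector field on a line has no cycles.

Finally, consider a half-trajectory which never reaches $\{y=0,1\}$. Along it $q$ tends to some $q_\infty$, so its limit set is a connected invariant subset of $q_\infty\times[0,1]$. Suppose that this set is an interval of positive length. Then $V$ is tangent to it, and $dy(V)\neq0$ at some interior point $(q_\infty,y_0)$. From some time on, the trajectory can pass the level $y_0$ in one direction only, so it cannot accumulate on both sides of this level. Hence the limit set is a point, and (A2) holds.
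\end{proof}

\subsection{The Legendrian plug}
Consider the cube $U=(-3,3)^{2m+1}$ with coordinates $(q,p,z)$ and the form $\alpha=dz+p\,dq$. It contains the Legendrian disc $\Lambda=\{q\in[-1,1]^m,\ p=0,\ z=0\}$.

\begin{lemma}\label{lm:Legendrian}
For every $\sigma\in(0,\frac12)$ there are a contact plug over $U$ and a neighborhood of $\Lambda$ such that every crossing has displacement less than $5\sigma$ and ends outside this neighborhood.
\end{lemma}

\begin{proof}
\emph{The form.} Take $V$ from Lemma~\ref{lm:smooth} and extend it by $\p_y$ to $\R^m\times[0,1]$. For $Q=(q,y)\in\R^m\times[0,1]$ and $P\in\R^n$ put
$$G=\chi(|P|/\sigma)\,\langle P,V(Q)-\p_y\rangle,\qquad H=P_n+G .$$
As $G$ has compact support and vanishes for $P=0$, we can fix $\delta\in(0,1)$ so small that
\begin{equation}\label{eq:delta}
\delta|G|\leq\sigma,\qquad\delta|\p_PH|\leq\sigma,\qquad\delta|\p_QH|\leq\tfrac12|P| .
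\end{equation}
Regard $(Q,P)$ as coordinates on $\R^{2m+1}\times[0,1]$ by setting $P=e^{y/\delta}(p,-z/\delta)$. Then $|(p,z)|\leq|P|$ and $e^{y/\delta}\alpha=P\,dQ-\delta\,dP_n$.

Let $\gamma=-e^{-y/\delta}G$, and deform the hypersurface $\{x=0\}$ by the maps
$$(q,p,z,0,y)\longmapsto(q,\,p,\,z+s\delta\gamma,\,s\gamma,\,y),\qquad s\in[0,1].$$
These are embeddings, because the function $z-\delta x$ recovers the original coordinate $z$. Only points with $|(p,z)|\leq\sigma$ move, and $z$ changes by at most $\sigma$. So the deformation takes place in a compact subset of $\Int\wh U$, and it extends to a diffeotopy with compact support there. For $s=1$ the pullback of $\alpha+x\,dy$ is
$$\alpha+\delta\,d\gamma+\gamma\,dy=e^{-y/\delta}\,(P\,dQ-\delta\,dH).$$
Hence the characteristic field is a positive multiple of the Liouville field $Z$ of $P\,dQ-\delta\,dH$, which is given by
$$\dot Q=\delta\,\p_PH,\qquad\dot P=P-\delta\,\p_QH .$$

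\emph{The dynamics.} By \eqref{eq:delta} we have $\frac d{dt}|P|\geq\frac12|P|$. A broken trajectory of $Z$ therefore has at most three consecutive stages.
\begin{enumerate}
\item While $|P|\leq\sigma/2$ we have $H=\langle P,V(Q)\rangle$, so $\dot Q=\delta V(Q)$.
\item The passage through $\sigma/2\leq|P|\leq\sigma$ takes time at most $2\log2<2$, so $Q$ moves by less than $2\sigma$.
\item While $|P|\geq\sigma$ we have $\dot Q=\delta\p_y$.
\end{enumerate}
The zeros of $Z$ are the zeros of $V$ in $\{P=0\}$. The linearization at a zero is $\delta\,dV\oplus(\Id-\delta\,dV^{T})$, which is hyperbolic since $\|\delta\,dV\|\leq\frac12$. A trajectory with $P\neq0$ reaches $\{y=1\}$ in forward time. In backward time it either reaches $\{y=0\}$, or has $P\to0$ while $Q$ eventually follows $V$ to a zero. On the invariant set $\{P=0\}$, which contains all trajectories joining zeros, $Z$ is the acyclic field $\delta V$. Thus $Z$ is acyclic, and we have a contact plug.

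By (1)--(3) and Lemma~\ref{lm:smooth}(i), a crossing changes $q$ by less than $3\sigma$. It changes $(p,z)$ by at most $2\sigma$, because the vertical segments over $\{|(p,z)|>\sigma\}$ are still trajectories. So its displacement is less than $5\sigma$.

Finally, the conditions $|P|<\sigma/2$ and $q\in(-\frac32,\frac32)^m$ define a neighborhood of $\Lambda$ in $\{y=1\}$. A crossing which ended there would lie entirely in stage (1), and would keep $q$ in $[-2,2]^m$. By Lemma~\ref{lm:smooth}(ii) it could not pass the level $y=\frac12$ upward.
\end{proof}

\subsection{Shielded sets}
Let $(Y,\alpha)$ be closed. A contact plug over $Y$ is \emph{layered} if it is a finite stack of contact plugs, each of which has its base in an open set diffeomorphic to a ball. A compact set $K\subset Y$ is \emph{shielded} if there are a layered plug and a neighborhood of $K$ in which no crossing of this plug ends. In that case every compact subset of the neighborhood is shielded too. The empty set is shielded, and by transport, contactomorphisms take shielded sets to shielded sets.

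\begin{lemma}\label{lm:shield}
If $K$ is shielded and $L$ is a compact subset of an isotropic submanifold of $Y$, then $K\cup L$ is shielded.
\end{lemma}

\begin{proof}
Each point of an isotropic submanifold is the center of a chart in which the contact structure is $\ker(dz+p\,dq)$ and the submanifold lies in $\{p=0,\ z=0\}$, see \cite[Section 2.5]{Ge}. After a rescaling $(q,p,z)\mapsto(cq,cp,c^2z)$ the chart contains $\overline U$. So $L$ is covered by finitely many sets $e(\Lambda)$, where $e:\overline U\to Y$ is a contact embedding, and it suffices to treat $L=e(\Lambda)$.

Take $\eta>0$ and a layered plug with no crossing ending within distance $2\eta$ of $K$. Transport the plug of Lemma~\ref{lm:Legendrian} by $e$, with $\sigma$ so small that its displacements in $Y$ are less than $\eta$, and stack it on top. No crossing of the stack ends near $L$, or within distance $\eta$ of $K$.
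\end{proof}

\section{The Heisenberg nilmanifold}\label{sec:nil}

\subsection{Theta functions}
The product
$$(\zeta',z')\cdot(\zeta,z)=\Big(\zeta'+\zeta,\ z'+z-\im\sum\overline{\zeta_j'}\zeta_j\Big)$$
makes $\Heis$ the Heisenberg group. The form $\alpha_\st$ is left-invariant, and so is the frame
$$A_j=\p_{q_j}+p_j\p_z,\qquad B_j=\p_{p_j}-q_j\p_z,\qquad R=\p_z,$$
which is dual to $dq_j,dp_j,\alpha_\st$. They descend to the closed manifold $N=\Gamma\backslash\Heis$, where $\Gamma$ is the lattice $\Z[i]^m\times\Z$.

\begin{lemma}\label{lm:theta}
There are a Morse function $v$ on $N$, a Riemannian metric and a constant $k>0$ such that the gradient $\Upsilon=\nabla v$ satisfies
\begin{equation}\label{eq:conformal}
L_\Upsilon\alpha_\st=-kv\,\alpha_\st .
\end{equation}
\end{lemma}

\begin{proof}
Let $k$ be a positive integer multiple of $2\pi$. Consider the vector space $\mathcal T$ of functions $\Theta=u+iv:N\to\C$ which solve the left-invariant equations
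\begin{equation}\label{eq:CR}
R\Theta=ik\Theta,\qquad B_j\Theta=iA_j\Theta\quad(j=1,\dots,m).
\end{equation}
In real terms, $Ru=-kv$, $Rv=ku$, $B_ju=-A_jv$ and $B_jv=A_ju$. Declare the frame $A_j/\sqrt2$, $B_j/\sqrt2$, $R/\sqrt k$ orthonormal. Then
$$\Upsilon=\nabla v=uR+\tfrac12\sum\big((A_jv)A_j+(B_jv)B_j\big).$$
We have $\alpha_\st(\Upsilon)=u$ and
$$\iota_\Upsilon d\alpha_\st=\sum(A_jv\,dp_j-B_jv\,dq_j)=(Ru)\,\alpha_\st-du .$$
So \eqref{eq:conformal} holds for every $\Theta\in\mathcal T$. It remains to make $v$ Morse.

For $c=(c_0,\dots,c_m)\in\C^{m+1}$, the function
$$f(\zeta,z)=\Big(c_0+\sum c_j\zeta_j\Big)e^{ikz-k|\zeta|^2/2}$$
solves \eqref{eq:CR} on $\Heis$ and is invariant under the central subgroup $0\times\Z$. Given $w_0\in\Heis$, form the theta series
$$\Theta(w)=\sum_{\nu\in\Z[i]^m}f\big(w_0^{-1}\cdot(\nu,0)\cdot w\big).$$
It converges locally uniformly with all derivatives and is $\Gamma$-invariant, so $\Theta\in\mathcal T$. The term $\nu=0$ contributes exactly $c$ to the vector
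$$J(c)=(\Theta,A_1\Theta,\dots,A_m\Theta)(w_0)\in\C^{m+1}.$$
The $\zeta$-coordinate of $w_0^{-1}\cdot(\nu,0)\cdot w_0$ is $\nu$. Hence, with a constant depending only on $m$,
$$|J(c)-c|\leq\mathrm{const}\cdot|c|\sum_{\nu\neq0}k|\nu|^2e^{-k|\nu|^2/2}.$$
Fix $k$ so large that the right-hand side is at most $|c|/2$. Then the linear map $J$ is onto for every $w_0$.

Now $Rv=k\re\Theta$, $A_jv=\im A_j\Theta$ and $B_jv=\re A_j\Theta$. So the differentials of the functions $v=\im\Theta$, $\Theta\in\mathcal T$, span every cotangent space of $N$. By compactness finitely many of these functions suffice. By parametric transversality, almost every real linear combination of them is a Morse function.
\end{proof}

\subsection{A plug without crossings}

\begin{prop}\label{prop:total}
There is a layered contact plug over $N$ which has no crossings.
\end{prop}

\begin{proof}
Take $v$ and $\Upsilon$ from Lemma~\ref{lm:theta}. At a critical point $o$ of $v$, equation \eqref{eq:conformal} reads $\alpha_\st\circ d_o\Upsilon=-kv(o)\,\alpha_\st$. As $d_o\Upsilon$ is invertible, $v(o)\neq0$. Thus $0$ is a regular value.

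If $v(o)<0$, the stable manifold of $o$ is isotropic. Indeed, $v<0$ on this manifold, so for a vector $\tau$ tangent to it \eqref{eq:conformal} gives $|\alpha_\st(d\Upsilon^t\tau)|\geq|\alpha_\st(\tau)|$ for $t\geq0$. But $d\Upsilon^t\tau\to0$ as $t\to\infty$.

We claim that $\{v\leq b\}$ is shielded for every regular value $b\leq0$. This is true for $b<\min v$. Suppose that $\{v\leq a\}$ is shielded, where $a<b$ is a regular value and $(a,b)$ contains at most one critical value. The stable manifold of each critical point in $\{a<v<b\}$ meets $\{v\geq a\}$ in a compact isotropic disc. By Lemma~\ref{lm:shield}, the union $K$ of $\{v\leq a\}$ and these discs is shielded. The compact sets $\Upsilon^{-t}(\{v\leq b\})$ decrease as $t\to\infty$, and their intersection is contained in $K$. So they eventually lie in any given neighborhood of $K$, and one of them is shielded. Since $\Upsilon^t$ is a contactomorphism, $\{v\leq b\}$ is shielded. The claim follows after finitely many such steps.

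In particular, there is a layered plug $\Pi_-$ with no crossing ending in $\{v\leq0\}$. The pair $(-v,-\Upsilon)$ also satisfies \eqref{eq:conformal}, so $\{v\geq0\}$ is shielded as well. By reflection we get a layered plug $\Pi_+$ with no crossing \emph{starting} in $\{v\geq0\}$. Stack $\Pi_+$ on top of $\Pi_-$. A crossing of the stack would pass from $\Pi_-$ to $\Pi_+$ at a point where both $v>0$ and $v<0$.
\end{proof}

\section{From a periodic plug to a $(K,\sigma)$-plug}\label{sec:end}

\subsection{Truncation and scaling}

\begin{proof}[Proof of Proposition~\ref{prop:main}]
Give $\Heis$ the complete left-invariant metric in which $A_j,B_j,R$ are orthonormal. Let $\Pi$ be the plug of Proposition~\ref{prop:total}, let $h$ be its height, and let $\Pi_1,\dots,\Pi_r$ be its layers. The base of $\Pi_i$ lies in an open ball, over which the covering $\Heis\to N$ is trivial. Transport $\Pi_i$ to every sheet. The bases of these copies form a locally finite family of disjoint compact sets. They are $\Gamma$-translates of one another, so they have a common diameter $d_i$. Put $d=d_1+\dots+d_r$.

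Given a compact set $K'\subset\Heis$, keep in each layer only the finitely many copies whose bases meet the closed $d$-neighborhood of $K'$. Stacking the layers gives a contact plug over $\Heis$ with the following properties.
\begin{itemize}
\item Its height is at most $h$, and its base lies within distance $2d$ of $K'$.
\item The projection to $\Heis$ of any crossing has diameter at most $d$. Indeed, in the $i$-th layer the crossing is either vertical or stays over the base of a single copy.
\item No crossing starts in $K'$. Such a crossing would stay over the closed $d$-neighborhood of $K'$, where nothing has been discarded. It would therefore project to a crossing of $\Pi$.
\end{itemize}
The numbers $d$ and $h$ do not depend on $K'$.

For $0<\eps<1$, the dilation $\Delta(\zeta,z)=(\eps\zeta,\eps^2z)$ satisfies $\Delta^*\alpha_\st=\eps^2\alpha_\st$. It takes $A_j,B_j,R$ to $\eps A_j,\eps B_j,\eps^2R$, so it is $\eps$-Lipschitz. Apply the construction above to $K'=\Delta^{-1}(K)$ and transport the result by $\Delta$. The new plug has height at most $\eps^2h$, and its base lies within distance $2\eps d$ of $K$. Its crossings have displacement at most $\eps d$, and none of them starts in $K$. For small $\eps$ this is the required plug over $D$.
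\end{proof}

\subsection{Proofs of the main results}

\begin{proof}[Proof of Theorems~\ref{thm:acyclic} and~\ref{thm:HH}]
Fix a metric on $M$ and $\eps>0$. By Lemma~\ref{lm:generic}(a) we may assume that $X$ satisfies (A1). Let $a\in\Sigma$ be a point with $X(a)\neq0$. Apply Lemma~\ref{lm:normal} to a small transversal through $a$, choose Darboux coordinates on it, and rescale by $(x,y)\mapsto(x/c,cy)$. This gives a neighborhood of $a$ in $M$, of diameter less than $\eps$, of the form
$$U_a\times(-h_a,h_a)_x\times(-2,2)_y,\qquad U_a\subset\Heis,$$
in which $\xi=\ker(\alpha_\st+x\,dy)$ and $\Sigma$ is the flow box $\{x=0\}$.

Apply Lemma~\ref{lm:blocking} to these flow boxes. For small $h>0$ the sets $D_j\times[-h,h]\times I_j$ are disjoint in $M$. An affine change of $(x,y)$ preserving $x\,dy$ identifies the $j$-th of them with the subset $\{|x|\leq h|I_j|\}$ of $\wh D_j$. Take $\sigma$ as in Lemma~\ref{lm:insertion} and smaller than all the numbers $h|I_j|$. By Proposition~\ref{prop:main}, the $j$-th set supports a contact $(K_j,\sigma)$-plug.

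Together these plugs define a diffeotopy of $M$. It is supported in disjoint sets of diameter less than $\eps$, so it moves every point by less than $\eps$. By Lemma~\ref{lm:insertion}, the characteristic field of the resulting hypersurface is acyclic. This proves Theorem~\ref{thm:acyclic}.

A further $C^\infty$-small isotopy makes the field Morse--Smale, by Lemma~\ref{lm:generic}(b). The hypersurface is then Weinstein convex and convex by Lemma~\ref{lm:convex}, which proves Theorem~\ref{thm:HH}.
\end{proof}

\end{document}
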